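\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Not}[Thm]{Notation}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

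\begin{document}

\title[Tate-Shafarevich groups and arithmetic equivalence]{Tate-Shafarevich groups of elliptic curves determine the zeta function of a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G05; Secondary 11R42, 11R33}
\keywords{Tate-Shafarevich group, elliptic curve, arithmetic equivalence, Galois module}

\begin{abstract}
Let $\ell$ be $2$ or $3$, and let $K$ and $K'$ be number fields. We show that the $\ell$-ranks of the Tate-Shafarevich groups of $E/K$ and $E/K'$ have bounded difference, as $E$ runs over the elliptic curves over $\Q$, if and only if the $\ell$-adic permutation modules of $K$ and $K'$ are isomorphic. Hence these ranks determine the zeta function and the $\ell$-class group of a number field. More generally, we find all linear relations between the $\ell$-ranks over the extensions of a given number field $k$. We also show that for a Galois extension $L/k$, every finite $\F_\ell[\Gal(L/k)]$-module is a direct summand of the $\ell$-torsion in the Tate-Shafarevich group over $L$ of some elliptic curve defined over $k$.
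\end{abstract}

\maketitle

\section{Introduction}
Selmer groups and Tate-Shafarevich groups are recalled in Section~\ref{SecSelmer}.

Let $k$ be a number field and let $K=\prod K_i$ be a finite \'etale $k$-algebra, that is, a finite product of finite extensions of $k$. Write $\Omega_K$ for the Galois set $\Hom_k(K,\overline{k})$. For an elliptic curve $E/k$ put $\Sha(E/K)=\bigoplus\Sha(E/K_i)$. This paper determines what the $2$-part and the $3$-part of these groups record about $K$.

\begin{Thm}\label{ThmMain}
Let $\ell\in\{2,3\}$ and let $K$ and $K'$ be finite \'etale $k$-algebras. The following are equivalent.
\begin{enumerate}
\item The difference $\dim_{\F_\ell}\Sha(E/K)[\ell]-\dim_{\F_\ell}\Sha(E/K')[\ell]$ is bounded as $E$ runs over the elliptic curves over $k$.
\item The Galois modules $\Z_\ell[\Omega_K]$ and $\Z_\ell[\Omega_{K'}]$ are isomorphic.
\item For every elliptic curve $E/k$ we have $\Sha(E/K)[\ell^\infty]\cong\Sha(E/K')[\ell^\infty]$.
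\end{enumerate}
\end{Thm}

Since $K$ and $K'$ may have repeated factors, this describes every integer linear combination of the numbers $\dim\Sha(E/K_i)[\ell]$ that stays bounded, and it shows that such a combination is identically zero. For two fields we obtain:

\begin{Cor}\label{CorMain}
Let $\ell\in\{2,3\}$ and let $K$ and $K'$ be number fields. Suppose that $\dim\Sha(E/K)[\ell]-\dim\Sha(E/K')[\ell]$ is bounded as $E$ runs over the elliptic curves over $\Q$. Then $\zeta_K=\zeta_{K'}$, and the class groups of $K$ and $K'$ have isomorphic $\ell$-parts. If moreover $K/\Q$ is Galois, or the degree of its Galois closure is a power of $\ell$, then $K\cong K'$.
\end{Cor}

The Tate-Shafarevich groups record strictly more than the zeta function does. For example, the fields $\Q(\sqrt[8]{97})$ and $\Q(\sqrt[8]{16\cdot 97})$ are arithmetically equivalent and not isomorphic (see \cite{Pe1}). Every elliptic curve over $\Q$ has the same $L$-function and the same rank over both. By the corollary, the $2$-ranks of its Tate-Shafarevich groups over the two fields can differ by an arbitrarily large amount.

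The curves that we construct also show that there is no restriction on the Galois modules that can occur as summands of $\Sha[\ell]$.

\begin{Thm}\label{ThmModule}
Let $\ell\in\{2,3\}$ and let $L/k$ be a finite Galois extension with group $G$. There is a constant $\kappa$, depending only on $L$, with the following property. For every finite $\F_\ell[G]$-module $M$ there are infinitely many elliptic curves $E/k$, with distinct $j$-invariants, such that $\rank E(L)\leq\kappa$ and $M$ is a direct summand of $\Sha(E/L)[\ell]$.
\end{Thm}

None of these results assumes that Tate-Shafarevich groups are finite.

The implication from (2) to (3) in Theorem~\ref{ThmMain} is well known. It goes back to Perlis \cite{Pe2} for class groups, and relations of this kind were developed by Kani and Rosen \cite{KR} and by Bley and Boltje \cite{BB}; see also \cite{Su}. The content of the theorem is the converse, which as far as we know has not been proved before. With the roles of the curve and the field exchanged, there are results of Mazur and Rubin \cite{MR}, Chiu \cite{Ch} and Bell \cite{Be} on whether Selmer groups determine an elliptic curve or an abelian variety.

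It has long been known that $\Sha(E/\Q)[\ell]$ is unbounded for $\ell=2,3$ (see \cite{Ca}, \cite{Kr}). Matsuno \cite{Ma} and Bartel \cite{Ba} make Tate-Shafarevich groups or Selmer groups grow in cyclic and dihedral extensions, using Tamagawa numbers at primes that do not split completely. Such primes cannot separate arithmetically equivalent fields, because an unramified prime has the same splitting type in both. Burns, Macias Castillo and Wuthrich \cite{BMW} give conditions under which the Galois structure of a Selmer group is very restricted. Theorem~\ref{ThmModule} points in the opposite direction.

Our proof uses two descents on one curve. We use the description of isogeny Selmer groups by matrices of power residue symbols due to Fisher \cite{Fi} and, over general number fields, Kloosterman \cite{Kl}. From \cite{Fi} and \cite{Kl} we also take the device of bounding the rank by one matrix while another descent gives a large Selmer group, and from \cite{Kl} that of forcing a point of a modular curve into prescribed cusps while a sieve limits the remaining bad primes. As in \cite{Ma}, the rank is bounded by a descent at a second prime. Choosing primes so that their residue symbols give a prescribed presentation is a familiar method for class groups; compare \cite{Ya}.

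We apply these methods equivariantly, with auxiliary primes that all split completely in $L$. The two matrices then have entries in $\F_2[G]$ and $\F_3[G]$, and they can be prescribed independently. One is taken invertible, which bounds the rank. The other is taken to be many copies of a presentation of the dual of $M$. The $\ell$-rank of $\Sha(E/L^H)$ then measures $\dim M^H$, and these dimensions, for all $M$, determine the permutation module $\F_\ell[G/H]$.

\begin{Rem}
We do not prove that (1) implies (2) for any prime $\ell\geq5$. The argument needs a rational family with constant $\ell$-torsion and with a torsion point of another prime order. For $\ell\geq5$ the corresponding modular curves have positive genus.
\end{Rem}

Section~\ref{SecSelmer} computes the relevant Selmer groups as Galois modules, up to a bounded error, and chooses the auxiliary primes. Section~\ref{SecModular} produces the elliptic curves and contains the proofs of the results stated above.

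\section{Selmer groups}\label{SecSelmer}

\begin{Def}
Let $\varphi:E\to E'$ be an isogeny of elliptic curves over a number field $F$. With $w$ running over all places of $F$, put
\[ \Sel_\varphi(E/F)=\ker\Big(H^1(F,E[\varphi])\to\prod_w H^1(F_w,E)\Big),\qquad
\Sha(E/F)=\ker\Big(H^1(F,E)\to\prod_w H^1(F_w,E)\Big). \]
\end{Def}

Thus a class lies in $\Sel_\varphi(E/F)$ when at every $w$ it lies in the \emph{local condition}, the image of $E'(F_w)$ in $H^1(F_w,E[\varphi])$. At a prime of good reduction not dividing $\deg\varphi$, the local condition is the group of unramified classes. For multiplication by $\ell$ there is an exact sequence
\begin{equation}\label{EqKummer}
0\to E(F)/\ell E(F)\to\Sel_\ell(E/F)\to\Sha(E/F)[\ell]\to0 .
\end{equation}

\begin{Not}\label{NotMain}
Fix a finite Galois extension $L/k$ with group $G$, and write $\{\ell,\ell'\}=\{2,3\}$. The letter $q$ stands for either of these two primes. We denote the contragredient of a finite $\F_q[G]$-module $X$ by $X^\vee$, and the invariants and coinvariants under a subgroup $H$ by $X^H$ and $X_H$.

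Let $\Sigma$, $S$ and $T$ be pairwise disjoint finite sets of places of $k$, such that
\begin{itemize}
\item $\Sigma$ contains the infinite places, the primes dividing $6$ and the primes that ramify in $L$;
\item the primes in $S\cup T$ split completely in $L(\mu_3)$;
\item the primes of $L$ above $S$ are principal.
\end{itemize}
In this section $O(1)$ denotes a quantity that is bounded in terms of $L$ and $\#\Sigma$ alone. In particular the bound does not depend on $S$ or $T$. We write $X\approx Y$ if the finite $\F_q[G]$-modules $X$ and $Y$ are joined by a chain of $G$-homomorphisms, pointing in either direction, whose kernels and cokernels have total dimension $O(1)$.
\end{Not}

For a non-zero finite $\F_q[G]$-module $M$, let $m_M(X)$ be the largest $d$ such that $M^d$ is a direct summand of $X$.

\begin{Lem}\label{LemApprox}
Suppose $X\approx Y$. Then $\dim X^H=\dim Y^H+O(1)$ for every subgroup $H$ of $G$, and
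\[ |m_M(X)-m_M(Y)|\leq O(1)\cdot\dim M . \]
\end{Lem}

\begin{proof}
Every homomorphism is a surjection followed by an injection, so it is enough to treat these two cases, with an error proportional to the dimension of the kernel or cokernel. The first claim then follows from the long exact cohomology sequence and the bound $\dim H^1(H,Z)\leq\#G\cdot\dim Z$.

For the second claim, duality exchanges surjections with injections and $M$ with $M^\vee$. So assume $X\subset Y$. Put $Z=Y/X$ and $e=\dim Z\cdot\dim M$.

Let $V$ be a vector space with trivial action, and suppose $M\otimes V$ is a direct summand of $Y$. The induced linear map $V\to\Hom_G(M,Z)$ has a kernel $V_0$ of codimension at most $e$. The module $M\otimes V_0$ is a direct summand of $Y$ contained in $X$, so it is a direct summand of $X$. Hence $m_M(X)\geq m_M(Y)-e$.

Now suppose $M\otimes V$ is a direct summand of $X$. Every linear form $\alpha$ on $V$ gives a map $p_\alpha:X\to M\otimes V\to M$. The obstruction to extending $p_\alpha$ to $Y$ is linear in $\alpha$ and lies in $\Ext^1_{\F_q[G]}(Z,M)=H^1(G,\Hom(Z,M))$, which has dimension at most $e\cdot\#G$. Take a basis $\alpha_1,\dots,\alpha_j$ of the unobstructed forms, and vectors $v_1,\dots,v_j\in V$ dual to it. The extended maps $p_{\alpha_i}$ split the inclusion $\bigoplus M\otimes v_i\subset Y$. Hence $m_M(Y)\geq m_M(X)-e\cdot\#G$.
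\end{proof}

\begin{Def}\label{DefR}
For each $v\in S$ choose a generator $\pi_v$ of one prime of $L$ above $v$. For $n\in\{2,3,6\}$, let $P_n\subset L^*/L^{*n}$ be generated by the elements $\sigma\pi_v$ with $\sigma\in G$ and $v\in S$. Let
\[ Q_n=\bigoplus_{w\mid T}\OO_w^*/\OO_w^{*n},\qquad R_n:P_n\to Q_n, \]
where $w$ runs over the primes of $L$ above $T$, $\OO_w$ is the ring of integers of $L_w$, and $R_n$ is localization.

Let $U_q\subset H^1(L,\mu_q)=L^*/L^{*q}$ consist of the classes $x$ that are trivial at the primes above $T$ and satisfy $\ord_w(x)\equiv0\bmod q$ at all primes $w$ not above $S$.

Let $W_q\subset H^1(L,\Z/q\Z)$ consist of the characters that are unramified at all primes not above $T$, and trivial at the infinite places and at the primes above $S$.
\end{Def}

The map $R_n$ is $G$-equivariant. Taking valuations shows that $P_n$ is free of rank $\#S$ over $(\Z/n\Z)[G]$. The module $Q_n$ is free of rank $\#T$, because the primes in $T$ split completely in $L(\mu_3)$.

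\begin{Prop}\label{PropUW}
There are relations $U_q\approx\ker R_q$ and $W_q\approx(\coker R_q)^\vee$.
\end{Prop}

\begin{proof}
Let $V\subset L^*/L^{*q}$ be the group of classes all of whose valuations are divisible by $q$. It is an extension of the $q$-torsion of the class group by $\OO_L^*/\OO_L^{*q}$, so $\dim V=O(1)$. We have $U_q\subset P_q\oplus V$ and $U_q\cap P_q=\ker R_q$. This gives the first relation.

Let $J$ be the id\`ele group of $L$. By class field theory we regard $\chi\in W_q$ as a character of $J/L^*$, with local components $\chi_w$. Restriction to the local units above $T$ is a $G$-homomorphism $r:W_q\to Q_q^\vee$. Its kernel consists of characters of the class group, so it has dimension $O(1)$.

Suppose that $\chi$ is a character of $J/L^*$ with values in $\Z/q\Z$, trivial at infinity and unramified outside $T$. If $w$ is the prime generated by $\sigma\pi_v$, then the vanishing of $\chi$ on this element reads
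\begin{equation}\label{EqRec}
\chi_w(\sigma\pi_v)+r(\chi)\big(R_q(\sigma\pi_v)\big)=0 .
\end{equation}
Since $\chi_w$ is unramified, it is trivial exactly when $\chi_w(\sigma\pi_v)=0$. So $\chi$ lies in $W_q$ if and only if $r(\chi)$ vanishes on $R_q(P_q)$. In particular $r(W_q)\subset(\coker R_q)^\vee$.

Conversely, let $\psi\in(\coker R_q)^\vee$ vanish on the image of $V$ in $Q_q$. Such $\psi$ form a subspace of codimension $O(1)$. View $\psi$ as a character of the group $J_0$ of id\`eles that are units at all finite places. If $xy^q\in J_0$ with $x\in L^*$ and $y\in J$, then the class of $x$ lies in $V$, so $\psi(xy^q)=0$. Thus $\psi$ factors through the image of $J_0$ in $J/L^*J^q$. This image is an open subgroup of finite index in a group of exponent $q$, so $\psi$ extends to a character $\chi$ of $J/L^*J^q$. By construction $\chi$ is trivial at infinity and unramified outside $T$, and by \eqref{EqRec} it lies in $W_q$. Hence $r(W_q)$ has codimension $O(1)$ in $(\coker R_q)^\vee$.
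\end{proof}

Let $F$ be a finite extension of $\Q_p$, with $p>3$ and $\mu_6\subset F$. Let $E/F$ have split multiplicative reduction. Then $E$ is a Tate curve $\mathbf{G}_m/\tau^\Z$, and $E(F)=F^*/\tau^\Z$ (see \cite[Chapter V]{Si}). We call a subgroup of order $q$ \emph{toric} if it is the image of $\mu_q$. The points of $E(F)$ with non-singular reduction on a minimal equation form the image of $\OO_F^*$. Therefore a point of order $q$ in $E(F)$ generates the toric subgroup precisely when its reduction is non-singular.

\begin{Lem}\label{LemTate}
Let $E/F$ be as above.
\begin{enumerate}
\item The local condition in $H^1(F,E[q])$ is the image of $H^1(F,\mu_q)$.
\item Let $\varphi:E\to E'$ be an isogeny of degree $q$ over $F$. If $E[\varphi]$ is toric, then the local condition is all of $H^1(F,E[\varphi])$. Otherwise it is zero. Exactly one of $\varphi$ and its dual $\hat\varphi$ has toric kernel.
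\end{enumerate}
\end{Lem}

\begin{proof}
The point represented by $z\in F^*$ is sent to the cocycle $\sigma\mapsto\sigma(z^{1/q})/z^{1/q}$. This proves (1).

If $E[\varphi]$ is toric, then $E'=\mathbf{G}_m/\tau^{q\Z}$ and $\varphi$ is induced by $z\mapsto z^q$. The same cocycles then fill $H^1(F,\mu_q)$. Otherwise $E[\varphi]$ is generated by a $q$-th root $\tau_1$ of $\tau$. Since $E[\varphi]$ is Galois stable and meets $\mu_q$ trivially, $\tau_1$ lies in $F$. Then $E'=\mathbf{G}_m/\tau_1^\Z$ and $\varphi$ is induced by the identity, so it is surjective on $F$-points. The dual of an isogeny of either kind is of the other kind.
\end{proof}

\begin{Def}\label{DefAdapted}
An elliptic curve $E/k$ is \emph{adapted} to $(\Sigma,S,T)$ if it has good reduction outside $\Sigma\cup S\cup T$, split multiplicative reduction at $S\cup T$, and Galois stable subgroups
\[ A\cong\Z/\ell\Z,\qquad B\cong\mu_\ell,\qquad C\cong\Z/\ell'\Z,\qquad\text{with } E[\ell]=A\oplus B, \]
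such that
\begin{itemize}
\item at every prime in $S$, the group $B$ is toric and $C$ is not;
\item at every prime in $T$, the groups $A$ and $C$ are toric.
\end{itemize}
\end{Def}

\begin{Prop}\label{PropSelmer}
Let $E$ be adapted to $(\Sigma,S,T)$. Then
\begin{enumerate}
\item $\Sel_\ell(E/L)\approx U_\ell\oplus W_\ell$;
\item $\rank E(L)\leq\dim U_{\ell'}+\dim W_{\ell'}+O(1)$;
\item $\dim\Sel_\ell(E/L^H)=\dim\Sel_\ell(E/L)^H+O(1)$ for every subgroup $H$ of $G$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a group defined by local conditions, let a superscript $\Sigma$ indicate that the conditions above $\Sigma$ are dropped. The local cohomology groups that occur have dimension bounded in terms of $[L:\Q]$. So dropping these conditions increases the dimension by $O(1)$.

(1) Write $H^1(L_w,E[\ell])=H^1(L_w,B)\oplus H^1(L_w,A)$. By Lemma~\ref{LemTate}, the local condition is the first summand if $w$ lies above $S$, and the second summand if $w$ lies above $T$. At the remaining places outside $\Sigma$ it is the sum of the two unramified subgroups. Hence $\Sel_\ell^\Sigma(E/L)=U_\ell^\Sigma\oplus W_\ell^\Sigma$ as $G$-modules.

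(2) Let $\varphi:E\to E'=E/C$. By the Weil pairing, $E'[\hat\varphi]\cong\mu_{\ell'}$. By Lemma~\ref{LemTate}, the local condition for $\varphi$ is zero above $S$ and everything above $T$. For $\hat\varphi$ it is everything above $S$ and zero above $T$. Hence $\Sel^\Sigma_\varphi(E/L)=W_{\ell'}^\Sigma$ and $\Sel^\Sigma_{\hat\varphi}(E'/L)=U^\Sigma_{\ell'}$. These two groups contain the outer terms of the exact sequence
\[ E'(L)/\varphi E(L)\to E(L)/\ell'E(L)\to E(L)/\hat\varphi E'(L), \]
and the middle term has dimension at least $\rank E(L)$.

(3) Let $K=L^H$, let $u$ be a place of $K$ not above $\Sigma$, and let $w$ be a place of $L$ above $u$. If $u$ lies above $S\cup T$, then $L_w=K_u$. Otherwise $L_w/K_u$ is unramified, and over both fields the local condition consists of the unramified classes. In either case a class in $H^1(K_u,E[\ell])$ satisfies the local condition if and only if its restriction to $L_w$ does. So $\Sel^\Sigma_\ell(E/K)$ is the inverse image of $\Sel^\Sigma_\ell(E/L)^H$ under
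\[ H^1(K,E[\ell])\to H^1(L,E[\ell])^H. \]
The kernel of this map is $H^1(H,E(L)[\ell])$, and its cokernel embeds in $H^2(H,E(L)[\ell])$. Both have dimension $O(1)$.
\end{proof}

\begin{Prop}\label{PropSha}
Let $E$ be adapted to $(\Sigma,S,T)$ and assume that $R_{\ell'}$ is bijective. Put $N=(\coker R_\ell)^\vee$. Then $\rank E(L)=O(1)$ and $\Sha(E/L)[\ell]\approx\ker R_\ell\oplus N$. For every subgroup $H$ of $G$,
\[ \dim\Sha(E/L^H)[\ell]=2\dim N^H+O(1). \]
\end{Prop}

\begin{proof}
Propositions~\ref{PropUW} and~\ref{PropSelmer} give $\rank E(L)=O(1)$ and $\Sel_\ell(E/L)\approx\ker R_\ell\oplus N$. In particular the first term of \eqref{EqKummer} has dimension $O(1)$ for every field between $k$ and $L$. This gives the statement about $\Sha(E/L)[\ell]$. Together with Lemma~\ref{LemApprox} and Proposition~\ref{PropSelmer}(3), it also gives
\[ \dim\Sha(E/L^H)[\ell]=\dim(\ker R_\ell)^H+\dim N^H+O(1). \]

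It remains to see that the two main terms are equal. Since $R_{\ell'}$ is bijective, $\#S=\#T$. So $P_\ell$ and $Q_\ell$ are free of the same rank, and the map $P_\ell^H\to Q_\ell^H$ has kernel and cokernel of the same dimension. Its kernel is $(\ker R_\ell)^H$. On free modules the norm of $H$ identifies coinvariants with invariants, so its cokernel is $(\coker R_\ell)_H$. This is the dual of $N^H$.
\end{proof}

The next lemma says that $R_2$ and $R_3$ can be chosen freely and independently.

\begin{Lem}\label{LemCheb}
Let $\rho$ be an endomorphism of the $G$-module $\F_\ell[G]^n$. There are sets $S$ and $T$ of $n$ primes each, as in Notation~\ref{NotMain} and of residue characteristic greater than $7$, such that $R_{\ell'}$ is bijective and $R_\ell$ equals $\rho$ with respect to suitable bases.
\end{Lem}

\begin{proof}
For $S$ take $n$ primes of residue characteristic greater than $7$ that split completely in the compositum of $L(\mu_3)$ and the Hilbert class field of $L$. Choose the elements $\pi_v$, and use them to identify $P_6$ with $(\Z/6\Z)[G]^n$. Let $\tilde\rho$ be the endomorphism of this module that is $\rho$ modulo $\ell$ and the identity modulo $\ell'$. Let $\lambda_i:P_6\to\Z/6\Z$ send $x$ to the coefficient of $1\in G$ in the $i$-th coordinate of $\tilde\rho(x)$.

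Put $L_1=L(\mu_3)$ and fix an isomorphism of groups $\mu_6\cong\Z/6\Z$. The primes above $S$ are unramified in $L_1/L$, so taking valuations shows that $P_6$ injects into $L_1^*/L_1^{*6}$. By Kummer theory, the extension of $L_1$ generated by the sixth roots of all $\sigma\pi_v$ has Galois group $\Hom(P_6,\Z/6\Z)$. By Chebotarev's theorem we can choose primes $\mathfrak{Q}_1,\dots,\mathfrak{Q}_n$ of $L_1$ with Frobenius elements $\lambda_1,\dots,\lambda_n$. We may take them unramified and of degree one over $\Q$, with distinct residue characteristics that are greater than $7$ and differ from those of $S$.

Let $w_i$ and $v_i$ be the primes of $L$ and $k$ below $\mathfrak{Q}_i$, and put $T=\{v_1,\dots,v_n\}$. Since $L_1/k$ is Galois, $v_i$ splits completely in $L_1$. The sixth power residue symbol at $\mathfrak{Q}_i$ identifies $\OO_{w_i}^*/\OO_{w_i}^{*6}$ with $\Z/6\Z$, and localization at $w_i$ becomes $\lambda_i$. Translating by $G$ identifies $\bigoplus_{w\mid v_i}\OO_w^*/\OO_w^{*6}$ with $(\Z/6\Z)[G]$, in such a way that the $w_i$-component is the coefficient of $1$. A $G$-homomorphism to $(\Z/6\Z)[G]$ is determined by this coefficient. Hence $R_6=\tilde\rho$.
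\end{proof}

\section{Modular curves}\label{SecModular}

We now construct adapted curves for which $\#\Sigma$ is bounded independently of $S$ and $T$. This rests on the following standard consequence of the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}.

\begin{Thm}\label{ThmSieve}
For every $D\geq1$ there is a constant $r(D)$ with the following property. Let $f\in\Z[X]$ have degree $D$, and let $m\geq1$ be divisible by every prime dividing the leading coefficient of $f$. Then for infinitely many $z\in\Z$ the value $f(z)$ is non-zero and has at most $r(D)$ prime divisors that do not divide $m$.
\end{Thm}

\begin{proof}
Let $\mathcal{P}$ be the set of primes $p>2D$ that do not divide $m$. For $p\in\mathcal{P}$, the number $\omega(p)$ of roots of $f$ modulo $p$ satisfies $\omega(p)\leq D<p/2$. The fundamental lemma gives a number $u$, depending only on $D$, such that for large $Z$ at least
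\[ \frac Z2\prod_{p\in\mathcal{P},\ p<Z^{1/u}}\Big(1-\frac{\omega(p)}p\Big)\gg\frac Z{(\log Z)^D} \]
integers $1\leq z\leq Z$ have $f(z)$ free of primes $p\in\mathcal{P}$ with $p<Z^{1/u}$. For large $Z$, all but $D$ of them satisfy $0<|f(z)|\leq Z^{D+1}$. So we can take $r(D)=2D+u(D+1)$.
\end{proof}

\begin{Not}\label{NotFamily}
We use two families $\EE$ over $\Z[t]$, which come from the genus zero modular curves for $\Gamma(2)\cap\Gamma_1(3)$ and $\Gamma(3)\cap\Gamma_1(2)$. Only the explicit formulas below are needed. We write $\Delta(t)$ for the discriminant.

For $\ell=2$, let $\EE$ be
\[ y^2=(x+t^2)\big(x+(t+1)^2\big)\big(x+t^2(t+1)^2\big)=x^3+\big((t^2+t+1)x+t^2(t+1)^2\big)^2. \]
Here $\Delta(t)=16\,t^6(t+1)^6(t-1)^2(t+2)^2(2t+1)^2$. Let $A$ and $B$ be generated by the points $(-t^2,0)$ and $(-(t+1)^2,0)$ of order $2$. The second form of the equation shows that $(0,t^2(t+1)^2)$ is a flex. Let $C$ be the group of order $3$ that it generates.

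For $\ell=3$, put $s=1-t$, $h=1-s^3$, $a_1=6+3s^3$ and $a_3=h^2(a_1+2h)=h^2(8+s^3)$. Let $\EE$ be
\[ y^2+a_1xy+a_3y=x^3 . \]
We have $a_1^3-27a_3=(a_1+3h)^2(a_1-6h)=(9s)^3$, so $\Delta(t)=3^6s^3(8+s^3)^3(1-s^3)^6$. Let $A$ be generated by the point $(0,0)$ of order $3$, and let $C$ be generated by the point $(-h^2,-h^3)$ of order $2$. The $3$-division polynomial is
\[ x(3x^3+a_1^2x^2+3a_1a_3x+3a_3^2)=\frac{x}{9a_3}\big((a_1x+3a_3)^3-(9sx)^3\big), \]
and it has the root
\[ x_B=\frac{3a_3}{9s-a_1}=-(s^2-2s+4)(s^2+s+1)^2. \]
Let $B$ be the subgroup of order $3$ whose non-zero points have $x$-coordinate $x_B$. It is Galois stable and different from $A$, so $B\cong\mu_3$ by the Weil pairing.

In both cases the leading coefficient of $\Delta$ has no prime factor greater than $3$, and $\Delta(2)$ is a non-zero integer with no prime factor greater than $7$. For $t\in k$ with $\Delta(t)\neq0$, the fibre $\EE_t$ is an elliptic curve over $k$ with subgroups $A\cong\Z/\ell\Z$, $B\cong\mu_\ell$ and $C\cong\Z/\ell'\Z$, and $\EE_t[\ell]=A\oplus B$.
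\end{Not}

The two cusps that we use are $t=0$ and $t=1$.

\begin{Lem}\label{LemCusps}
Let $t\in\OO_k$ with $\Delta(t)\neq0$, and let $v\nmid6$ be a prime of $k$ with $\mu_3\subset k_v$.
\begin{enumerate}
\item If $t\equiv0\bmod v$, then $\EE_t$ has split multiplicative reduction at $v$, the group $B$ is toric, and $C$ is not.
\item If $t\equiv1\bmod v$, then $\EE_t$ has split multiplicative reduction at $v$, and $A$ and $C$ are toric.
\end{enumerate}
\end{Lem}

\begin{proof}
The table lists the reduced equation, together with the reduced $x$-coordinates of its singular point and of the non-zero points of $A$, $B$ and $C$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|r|r|r|r}
\ell & t & \text{reduction} & \text{singular point} & A & B & C\\ \hline
2 & 0 & y^2=x^2(x+1) & 0 & 0 & -1 & 0\\
2 & 1 & y^2=(x+1)(x+4)^2 & -4 & -1 & -4 & 0\\
3 & 0 & y^2+9xy=x^3 & 0 & 0 & -27 & 0\\
3 & 1 & (y+3x+4)^2=(x+1)(x+4)^2 & -4 & 0 & -4 & -1
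\end{array}
\]
Since $v\nmid6$, the singular point is a node, and it is the only point with its $x$-coordinate. Its tangents are rational because $-3$ is a square modulo $v$. So the equation is minimal and the reduction is split multiplicative. All points of $A$, $B$ and $C$ are defined over $k_v$, and the toric subgroups are those that avoid the node.
\end{proof}

\begin{Prop}\label{PropExist}
There is a constant $\kappa$, depending only on $L$, with the following property. For every non-zero finite $\F_\ell[G]$-module $M$ there is an integer $c\geq0$, such that for every $d\geq1$ there are elliptic curves $E/k$ with infinitely many different $j$-invariants which satisfy
\begin{enumerate}
\item $\rank E(L)\leq\kappa$;
\item $m_M\big(\Sha(E/L)[\ell]\big)\geq d-\kappa\dim M$;
\item $\big|\dim\Sha(E/L^H)[\ell]-2d\big(\dim M^H+c\,[G:H]\big)\big|\leq\kappa$ for every subgroup $H$ of $G$.
\end{enumerate}
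\end{Prop}

\begin{proof}
Choose a presentation $\F_\ell[G]^a\to\F_\ell[G]^b\to M^\vee\to0$. After adding zero relations we may assume that $c=a-b$ is non-negative. Adding $c$ zero coordinates to the target gives an endomorphism of $\F_\ell[G]^a$ with cokernel $M^\vee\oplus\F_\ell[G]^c$. Let $\rho$ be the direct sum of $d$ copies of it, and choose $S$ and $T$ by Lemma~\ref{LemCheb}. Then $R_{\ell'}$ is bijective and
\[ N=(\coker R_\ell)^\vee\cong\big(M\oplus\F_\ell[G]^c\big)^d. \]

Let $m$ be the product of the residue characteristics of the primes in $S\cup T$. Choose $t_0\in\OO_k$ congruent to $0$ modulo the primes in $S$, to $1$ modulo the primes in $T$, and to $2$ modulo the other primes of $k$ dividing $m$. The polynomial
\[ f(X)=N_{k/\Q}\big(\Delta(t_0+mX)\big)\in\Z[X] \]
has degree $D=[k:\Q]\deg\Delta$, and every prime factor of its leading coefficient divides $6m$. Apply Theorem~\ref{ThmSieve} to $f$ and $6m$. Let $z$ be any of the infinitely many integers that it provides, and put $t=t_0+mz$ and $E=\EE_t$. The $j$-invariant of $\EE$ has a pole at $t=0$, so it is not constant, and infinitely many $j$-invariants occur.

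Let $\Sigma$ consist of the infinite places, the primes dividing $6$, the primes that ramify in $L$, and the primes outside $S\cup T$ that divide $\Delta(t)$. If $v\mid m$ and $v\notin S\cup T$, then $\Delta(t)\equiv\Delta(2)\not\equiv0\bmod v$, since the residue characteristic exceeds $7$. So at most $[k:\Q]\,r(D)$ primes outside $S\cup T$ divide $\Delta(t)$ and do not divide $6$. Hence $\#\Sigma$ is bounded in terms of $L$ alone, and so are all the terms $O(1)$ of Section~\ref{SecSelmer}.

By Lemma~\ref{LemCusps}, the curve $E$ is adapted to $(\Sigma,S,T)$. Now (1) and (3) follow from Proposition~\ref{PropSha}, because $\dim\F_\ell[G]^H=[G:H]$. The module $\ker R_\ell\oplus N$ has $M^d$ as a direct summand, so (2) follows from Proposition~\ref{PropSha} and Lemma~\ref{LemApprox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Choose a finite Galois extension $L/k$, with group $G$, that splits $K$ and $K'$. Put $X=\F_\ell[\Omega_K]$ and $Y=\F_\ell[\Omega_{K'}]$. It is clear that (3) implies (1).

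Assume (1). Write $K=\prod L^{H_i}$. Then $X=\bigoplus\F_\ell[G/H_i]$, so $\Hom_G(X,M)=\bigoplus M^{H_i}$ for every $M$, and similarly for $Y$. Let $M\neq0$ be a finite $\F_\ell[G]$-module, and take $c$ and $E$ as in Proposition~\ref{PropExist}. Up to an error that is bounded independently of $d$, the difference in (1) equals
\[ 2d\big(\dim\Hom_G(X,M)-\dim\Hom_G(Y,M)+c\,(\dim X-\dim Y)\big). \]
Since $d$ is arbitrary, the expression in brackets vanishes. For $M=\F_\ell[G]$ it equals $(1+c)(\dim X-\dim Y)$, so $\dim X=\dim Y$. It follows that
\[ \#\Hom_G(X,M)=\#\Hom_G(Y,M)\qquad\text{for every finite $\F_\ell[G]$-module }M. \]
By a theorem of Auslander \cite{Au} this forces $X\cong Y$. Over a finite field the counting argument of Lov\'asz \cite{Lo} suffices. Sorting homomorphisms by their image and using induction on $\dim M$, we see that $X$ and $Y$ have equally many surjections onto each $M$. Taking $M=Y$ gives a surjection $X\to Y$, and it is bijective because the dimensions agree.

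Both $\Hom_G(\Z[\Omega_K],\Z[\Omega_{K'}])$ and $\Hom_G(X,Y)$ have a basis given by the $G$-orbits on $\Omega_K\times\Omega_{K'}$. So our isomorphism lifts to a $G$-homomorphism
\begin{equation}\label{EqLift}
\alpha:\Z[\Omega_K]\to\Z[\Omega_{K'}]\qquad\text{with}\qquad\ell\nmid\det\alpha .
\end{equation}
Then $\alpha\otimes\Z_\ell$ is an isomorphism, which proves (2).

Assume (2). Then $X\cong Y$, so a map $\alpha$ as in \eqref{EqLift} exists. Put $n=\det\alpha$. The map $\beta=n\alpha^{-1}$ is integral and $G$-equivariant. The Weil restriction $\Res_{K/k}E$ is the twist $E\otimes\Z[\Omega_K]$ of a power of $E$. Hence $\alpha$ and $\beta$ induce $k$-homomorphisms between $\Res_{K/k}E$ and $\Res_{K'/k}E$ whose two composites are multiplication by $n$. As $\ell\nmid n$, they induce isomorphisms on the $\ell$-primary parts of the Tate-Shafarevich groups. Shapiro's lemma gives $\Sha(\Res_{K/k}E/k)\cong\Sha(E/K)$ (see \cite[proof of Theorem 1]{Mi}), and (3) follows.
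\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmModule}]
We may assume $M\neq0$. Apply Proposition~\ref{PropExist} with any $d\geq1+\kappa\dim M$.
\end{proof}

Only the corollary is left.

\begin{proof}[Proof of Corollary~\ref{CorMain}]
By Theorem~\ref{ThmMain} with $k=\Q$, there is a map $\alpha$ as in \eqref{EqLift}. The representations $\Q[\Omega_K]$ and $\Q[\Omega_{K'}]$ are therefore isomorphic. So $K$ and $K'$ have the same zeta function, the same degree and the same Galois closure $L$. Perlis \cite{Pe2} proved that the existence of an equivariant map $\Z[\Omega_K]\to\Z[\Omega_{K'}]$ with determinant prime to $\ell$ implies that the $\ell$-parts of the two class groups are isomorphic.

If $K/\Q$ is Galois, then $K'\subset L=K$, and the degrees are equal. Finally, suppose that $G=\Gal(L/\Q)$ is an $\ell$-group, and write $K=L^H$. For a finite $G$-set $\Omega$, the space $\F_\ell[\Omega]^H$ has the $H$-orbit sums as a basis. The relative traces from the proper subgroups of $H$ span exactly the same subspace as the sums over the orbits of length greater than one. So the quotient has dimension $\#\Omega^H$, and this number depends only on the module $\F_\ell[\Omega]$. Since $H$ fixes a point of $\Omega_K$, it fixes a point of $\Omega_{K'}$. Thus $K'$ embeds in $K$, and $K\cong K'$.
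\end{proof}

\end{document}
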